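\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\G}{\widetilde{\Gamma}}

\title[Optimal stability for contact barcodes]{The spectral distance and optimal stability for the barcode of a contactomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cant attached a barcode to each contact isotopy of the ideal boundary of a Liouville manifold, and proved that it is $1$-Lipschitz for Shelukhin's Hofer distance. This paper replaces the Hofer distance by the smaller spectral distance, provided the spectral oscillation is less than the minimal period $T$ of a closed Reeb orbit. The result is optimal in two ways. Below $T/2$, the spectral distance equals the smallest right-invariant pseudo-metric which bounds the barcode distance. On the unit cotangent bundle of $S^{3}$, the bound fails by an arbitrarily large factor when the oscillation equals $T$. We also give a version which allows the symplectic cohomology to vanish, and deduce that the barcode is locally $1$-Lipschitz for the $C^{0}$ distance.
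\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a connected Liouville manifold, let $\alpha$ be a contact form on its ideal boundary $Y$, and let $\G$ be the universal cover of the identity component of the contactomorphism group of $Y$. The main theorem of \cite{Can23} states that the barcodes $\B(\varphi)$ of elements $\varphi\in\G$ satisfy:
\begin{equation}\label{eq:cant}
d(\B(\varphi_{0}),\B(\varphi_{1}))\le \dist_{\alpha}(\varphi_{0},\varphi_{1}),
\end{equation}
where $d$ is the barcode (bottleneck) distance and $\dist_{\alpha}$ is the Hofer distance of \cite{She17}. Our subject is the best possible right hand side in \eqref{eq:cant}.

For Hamiltonian diffeomorphisms of closed manifolds, the Hofer stability of barcodes \cite{PS16} was improved by Kislev and Shelukhin \cite{KS21}: up to a shift, the barcode distance is at most half of the spectral norm. Their idea of building interleavings from products with representatives of the unit is our starting point. The $C^{0}$-continuity of Hamiltonian barcodes is studied in \cite{LSV21,BHS21}.

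In the contact setting, products and spectral norms were developed by Djordjevi\'c--Uljarevi\'c--Zhang \cite{DUZ25} and Cant \cite{Can24}; see also \cite{CKZ26}. Their triangle inequalities control spectral invariants, and hence the half-infinite bars. To our knowledge, no bound on the whole barcode by a spectral norm was known. Smaller metrics than $\dist_{\alpha}$, defined by the order relation, appear in \cite{Nak23,AA26}. Hedicke and Shelukhin \cite{HS24} prove a $C^{0}$-continuity property of the contact Hofer metric, and \cite{SS24} studies Sandon's spectral norm in the $C^{0}$ topology.

\subsection{Definition of terms and statement of results}

\subsubsection{The barcode}
Coefficients are in $\Z/2$, and gradings are ignored. Write $R_{s}\in\G$ for the Reeb flow up to time $s$, and $T\in(0,\infty]$ for the minimal period of a closed Reeb orbit. Write $\varphi_{0}\le\varphi_{1}$ if a non-negative path in $\G$ leads from $\varphi_{0}$ to $\varphi_{1}$.

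A \emph{discriminant point} is a fixed point at which the conformal factor is $1$. A \emph{translated point of length $s$} of $\varphi$ is a discriminant point of $\varphi^{-1}R_{s}$. The lengths form a closed nowhere dense set $\Spec(\varphi)$. One has $\Spec(\varphi^{-1})=-\Spec(\varphi)$ and $\Spec(\id)\cap(-T,T)=\{0\}$.

The Floer cohomology groups $V_{s}(\varphi)=\HF(\varphi^{-1}R_{s})$ form a persistence module whose colimit is the symplectic cohomology $\SH(W)$. Its barcode is $\B(\varphi)$, and the finite endpoints of the bars lie in $\Spec(\varphi)$. We write $\B+m$ for the barcode $\B$ translated by $m$.

The distance $\dist_{\alpha}$ is the infimum of $\int\max|h_{\tau}|\,d\tau$ over paths in $\G$ with given endpoints, where $h_{\tau}$ is the contact Hamiltonian. It is right-invariant. The smallest right-invariant pseudo-metric which can replace it in \eqref{eq:cant} is:
\[
D(\varphi_{0},\varphi_{1}):=\sup_{\psi\in\G}d(\B(\varphi_{0}\psi),\B(\varphi_{1}\psi)).
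\]

\subsubsection{The spectral distance}
Suppose $\SH(W)\neq0$. Let $c(\theta)$ be the infimal $s$ such that the unit lies in the image of $V_{s}(\theta)\to\SH(W)$. It is finite, and is the left endpoint of a bar $(c(\theta),\infty)$. As in \cite{Can24}, the \emph{spectral oscillation} and the \emph{spectral norm} are:
\[
\gamma(\theta)=c(\theta)+c(\theta^{-1}),\qquad \nu(\theta)=\max\{c(\theta),c(\theta^{-1})\}.
\]
It is shown there that $\gamma\ge0$, that $\theta\le R_{a}$ implies $c(\theta)\le a$, and that:
\begin{equation}\label{eq:chain}
\nu(\theta)\le\inf\{a\ge0:R_{-a}\le\theta\le R_{a}\}\le\dist_{\alpha}(\id,\theta).
\end{equation}
Let $\beta\in[0,\infty]$ be the supremum of $y-\max\{x,0\}$ over the bars $(x,y)$ of $\B(\id)$ with $0<y<\infty$, with $\beta=0$ if there are none.

\subsubsection{Bounding the barcode distance by the spectral distance}
The main result is:
\begin{theorem}\label{thm:main}
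Suppose $\SH(W)\ne0$. Given $\varphi_{0},\varphi_{1}\in\G$, set $\theta=\varphi_{1}\varphi_{0}^{-1}$ and $m=(c(\theta)-c(\theta^{-1}))/2$.
\begin{enumerate}
\item[(i)] If $\gamma(\theta)<T$, then:
\[
d(\B(\varphi_{0})+m,\B(\varphi_{1}))\le\tfrac12\gamma(\theta)\quad\text{and}\quad d(\B(\varphi_{0}),\B(\varphi_{1}))\le\nu(\theta).
\]
\item[(ii)] If $\nu(\theta)<T/2$, then $D(\varphi_{0},\varphi_{1})=\nu(\theta)$.
\item[(iii)] For every $\theta$, both inequalities in \textup{(i)} hold after adding $\beta/2$ to their right hand sides.
\end{enumerate}
\end{theorem}
The proof is given in \S\ref{sec:proof-main}.

\subsubsection{Sharpness of the threshold}
The inequality of \cite{KS21} has no smallness hypothesis, so one might expect (i) to hold for all $\theta$. This is false, and it fails at the first value not covered by Theorem \ref{thm:main}:
\begin{theorem}\label{thm:sharp}
Let $W=T^{*}S^{3}$. For every $K>0$ there are a contact form $\alpha$ and $\theta\in\G$ such that $R_{-T/2}\le\theta\le R_{T/2}$, and hence $\gamma(\theta)\le T$ and $\nu(\theta)\le T/2$, while:
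\[
d(\B(\id)+m,\B(\theta))\ge KT\quad\text{for all }m\in\R.
\]
\end{theorem}
The construction occupies \S\ref{sec:sharp}. The same number $T$ is the sharp threshold in Shelukhin's existence theorem for translated points \cite{She17,CH24}.

\subsubsection{Arbitrary Liouville manifolds}
In \S\ref{sec:sigma} we define a pseudo-metric $\sigma$, which measures the cost of inverting a Floer cohomology class under the pair-of-pants product. It improves \eqref{eq:cant} with no hypothesis on $W$ or on the size of the isotopies.
\begin{theorem}\label{thm:sigma}
For every $W$, $\sigma$ is a right-invariant pseudo-metric on $\G$ with $D\le\sigma\le\dist_{\alpha}$. Moreover:
\begin{enumerate}
\item[(i)] If $\sigma(\varphi_{0},\varphi_{1})<T/4$, then $D(\varphi_{0},\varphi_{1})=\sigma(\varphi_{0},\varphi_{1})$.
\item[(ii)] If $0<\sigma(\varphi_{0},\varphi_{1})<T/2$, then $\sigma(\varphi_{0},\varphi_{1})=|s|$ for some $s\in\Spec(\varphi_{1}\varphi_{0}^{-1})$.
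\item[(iii)] Let $a>0$, and let $\varphi_{\tau}$ be a smooth path such that no $\varphi_{\tau}\varphi_{0}^{-1}$ has a translated point of length $\pm a$. Then $\sigma(\varphi_{0},\varphi_{1})<a$.
\end{enumerate}
\end{theorem}
The first assertion is proved in \S\ref{sec:sigma}, and the rest in \S\ref{sec:proof-sigma}.

\subsection{Consequences of the main results}

\subsubsection{The $C^{0}$ distance}
Choose a Riemannian metric on $Y$ for which the Reeb field has length one and is orthogonal to $\ker\alpha$. Let $\iota$ be its injectivity radius, and let $d_{C^{0}}$ be the uniform distance between time-one maps.
\begin{cor}\label{cor:c0}
For every $W$, if $\varphi_{\tau}$ is a smooth path in $\G$ with $d_{C^{0}}(\varphi_{0},\varphi_{\tau})<\iota$ for all $\tau\in[0,1]$, then:
\[
d(\B(\varphi_{0}),\B(\varphi_{1}))\le d_{C^{0}}(\varphi_{0},\varphi_{1}).
\]
\end{cor}
\begin{proof}
The Reeb field $X$ is dual to $\alpha$ and has unit length, so $\nabla_{X}X$ is dual to $d\alpha(X,-)=0$. Thus Reeb orbits are unit speed geodesics. It follows that $T\ge2\iota$, and that $R_{s}$ moves every point by exactly $|s|$ when $|s|\le\iota$.

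Hence no $\varphi_{\tau}\varphi_{0}^{-1}$ has a translated point of length $\pm\iota$, and Theorem \ref{thm:sigma}(iii) gives $\sigma(\varphi_{0},\varphi_{1})<\iota\le T/2$. By (ii), either $\sigma=0$, or $\varphi_{1}\varphi_{0}^{-1}(y)=R_{\pm\sigma}(y)$ for some $y$. In both cases $\sigma\le d_{C^{0}}(\varphi_{0},\varphi_{1})$.
\end{proof}
The bound involves only the endpoints of the path. Its constant cannot be lowered: $\B(\id)$ has a bar of length at least $T$ starting at $0$, so $\varphi_{0}=\id$ and $\varphi_{1}=R_{s}$ give equality for $|s|<\iota$.

\subsubsection{The order metric}
Cant asked whether the barcode is controlled by other known measurements of contactomorphisms \cite[\S1.4.1]{Can23}. The middle term of \eqref{eq:chain} is the order norm of \cite{Nak23,AA26}. When $\SH(W)\neq0$, Theorem \ref{thm:main} shows that it bounds the barcode distance whenever it is less than $T/2$. Theorem \ref{thm:sharp} shows that, from $T/2$ onwards, no universal multiple of it does.

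\subsubsection{Comparison with the Hofer bound}
Both new bounds can be strictly smaller than the one in \eqref{eq:cant}. In \S\ref{sec:strict} we give examples with $\sigma=0$ and $\dist_{\alpha}$ arbitrarily large, and with $\nu=0$ and $\dist_{\alpha}\ge T$.

\subsection{Further questions}
We determine $D$ only near the identity, and we do not know a formula for it at large scales. The path in Corollary \ref{cor:c0} cannot simply be omitted, since a loop of contactomorphisms can change the barcode. If two contactomorphisms are $C^{0}$-close, do they always have \emph{some} lifts to $\G$ with close barcodes?

\section{A filtered category of contact isotopies}

In \S\ref{sec:input} we list the Floer theory we use, and in \S\ref{sec:hom} we arrange it as a category with filtered morphism spaces, in the spirit of \cite{BCZ23}. The basic barcode estimate is in \S\ref{sec:estimate}, and $\sigma$ is defined in \S\ref{sec:sigma}.

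\subsection{Floer-theoretic input}\label{sec:input}
A \emph{system} is a Hamiltonian isotopy $f=(f_{t})$ of $W$ which starts at the identity and commutes with the Liouville flow outside a compact set. Systems form a group under pointwise composition. Every element of $\G$ is the ideal restriction of a system, and paths in $\G$ lift to paths of systems with prescribed endpoints \cite[\S2.2]{Can23}. We extend the Reeb flow to an autonomous flow on $W$, so that $R_{a}R_{b}=R_{a+b}$ as systems.

A system is \emph{admissible} if the ideal restriction of its time-one map has no discriminant points. A path of systems is \emph{non-negative} if the ideal restrictions of the time-one maps form a non-negative path. Pointwise products of non-negative paths are non-negative.

\subsubsection{The properties used}
\begin{enumerate}
\item[(F1)] An admissible system $f$ has a finite-dimensional Floer cohomology $\HF(f)$. Non-negative paths with admissible endpoints induce continuation maps. These are functorial, and invariant under homotopies through such paths. A path of admissible systems induces an isomorphism.
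\item[(F2)] If $f,g,fg$ are admissible, there is a product $\HF(f)\otimes\HF(g)\to\HF(fg)$. It commutes with continuation maps, and is associative whenever both sides are defined.
\item[(F3)] A non-negative path $p$ from $\id$ to an admissible $f$ has a unit $1_{p}\in\HF(f)$, which depends only on the homotopy class of $p$. Continuation along $q$ sends $1_{p}$ to the unit of the concatenated path. On $\HF(g)$, left and right multiplication by $1_{p}$ are the continuation maps along $pg$ and $gp$.
\item[(F4)] Every system $\psi$ induces isomorphisms $\HF(f)\cong\HF(\psi^{-1}f\psi)$ which respect continuation maps, products and units.
\item[(F5)] The maps $\HF(f)\to\SH(W)$ respect products and send units to $1$. For $0<s<T$ one has $\HF(R_{s})\cong H^{*}(W)$, compatibly with continuation maps, units and the cup product. For small $s>0$, the map $\HF(R_{-s})\to\HF(R_{s})$ factors through $H^{*}(W,Y)\to H^{*}(W)$.
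\end{enumerate}
For (F1) see \cite[\S2.2]{Can23} and \cite{UZ22}. Products, units, conjugation and their relation to continuation maps are treated in \cite{Can24}; for the product see also \cite{DUZ25}. For (F5) see \cite{Can24}, \cite{Rit13} and \cite[\S2.5]{Can23}. Since $W$ is exact, these constructions need neither Novikov coefficients nor a restriction to contractible orbits. We do not use commutativity of the product.

\subsubsection{The gluing identities}
Associativity and the unit law are the usual gluing identities of Floer theory. As we rely on them heavily, we recall why they hold for this class of systems.

Each operation counts holomorphic sections of a $W$-bundle with a Hamiltonian connection over a punctured sphere. For the product, this is the flat bundle whose monodromies are the time-one maps. For continuation maps and units, non-negativity bounds the curvature term in the energy identity from above. By exactness the energy is therefore bounded, and hence so is the gradient. The estimate of \cite{BC23} confines the cylindrical ends and necks to a compact set, since they carry admissible systems. The gradient bound then confines the rest of the curve. This is the argument of \cite[\S2.2.4--2.2.5]{Can23}, and it applies to any compact family of such domains.

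Consequently, glued operations agree whenever their connections are homotopic within this class. Both bracketings of a triple product glue to the flat bundle over the four-punctured sphere with the same monodromies. Capping an input of the pair-of-pants with the plane defining $1_{p}$ gives the continuation cylinder of $pg$ or $gp$.

This description also shows that the groups, the continuation maps and the products depend only on time-one maps; see also \cite{CHK23}.

We note one consequence of (F3). If $p,q$ are non-negative paths starting at $\id$ and the relevant endpoints are admissible, then:
\begin{equation}\label{eq:units}
1_{q}1_{p}=1_{qp}.
\end{equation}
Indeed, the left side is the unit of a path along two sides of the square $(\tau,\tau')\mapsto q_{\tau}p_{\tau'}$. That path is homotopic to the diagonal through non-negative paths.

\subsection{Morphism spaces}\label{sec:hom}
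For systems $\varphi_{0},\varphi_{1}$, the system $\varphi_{1}^{-1}R_{s}\varphi_{0}$ is admissible exactly when $s\notin\Spec(\varphi_{1}\varphi_{0}^{-1})$. For every $s\in\R$ define:
\[
\Hm_{s}(\varphi_{0},\varphi_{1})=\mathop{\mathrm{colim}}_{s'<s}\HF(\varphi_{1}^{-1}R_{s'}\varphi_{0}),
\]
where $s'$ runs over admissible values. We call $s$ the \emph{weight}, and write $[x]_{s}$ for the image in weight $s$ of an element $x$ of lower weight. Off the spectrum, $\Hm_{s}(\id,\varphi)=V_{s}(\varphi)$.

Spectra are closed and nowhere dense, so any two or three elements have representatives whose products are all defined. Thus (F2) gives an associative composition, compatible with raising the weight:
\[
\Hm_{b}(\varphi_{1},\varphi_{2})\otimes\Hm_{a}(\varphi_{0},\varphi_{1})\to\Hm_{a+b}(\varphi_{0},\varphi_{2}).
\]
The remaining properties translate as follows.
\begin{enumerate}
\item[(a)] For $s>0$, the path $\tau\mapsto\varphi^{-1}R_{\tau s}\varphi$ defines $1_{s}\in\Hm_{s}(\varphi,\varphi)$. Composition with $1_{s}$ on either side raises the weight by $s$.
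\item[(b)] The map $\Hm_{s}(\varphi_{0},\varphi_{1})\to\Hm_{s'}(\varphi_{0},\varphi_{1})$ is an isomorphism if $[s,s']$ misses $\Spec(\varphi_{1}\varphi_{0}^{-1})$.
\item[(c)] There are isomorphisms $\Hm_{s}(\varphi_{0},\varphi_{1})\cong\Hm_{s}(\varphi_{0}\psi,\varphi_{1}\psi)$ respecting all of this structure.
\item[(d)] For $0<s<T$, one has $\Hm_{s}(\varphi,\varphi)\cong H^{*}(W)$, with the cup product.
\end{enumerate}
An element maps to $1\in\SH(W)$ exactly when some continuation map sends it to a unit $1_{p}$. Hence the isomorphisms in (c) preserve this property.

\subsection{The basic estimate}\label{sec:estimate}
\begin{lemma}\label{lem:estimate}
Let $a+b>0$ and $u\in\Hm_{a}(\varphi_{0},\varphi_{1})$. Suppose there are $v,v'\in\Hm_{b}(\varphi_{1},\varphi_{0})$ with $vu=1_{a+b}$ and $uv'=1_{a+b}$. Then:
\[
d\big(\B(\varphi_{0})+\tfrac{a-b}{2},\B(\varphi_{1})\big)\le\tfrac{a+b}{2}.
\]
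\end{lemma}
\begin{proof}
Composition with $u$ is a morphism of persistence modules $\Hm_{s}(\id,\varphi_{0})\to\Hm_{s+a}(\id,\varphi_{1})$. If $ux=0$, then $[x]_{s+a+b}=vux=0$. If $y$ has weight $s+a$, then $[y]_{s+2a+b}=u(v'y)$ is in the image. So the structure maps of length $a+b$ vanish on the kernel and on the cokernel.

We now use a theorem of Bauer and Lesnick \cite[\S6]{BL15}. Let $M_{s}\to N_{s+\delta}$ be a morphism of pointwise finite-dimensional modules. If the structure maps of length $2\delta$ vanish on its kernel and cokernel, then the barcodes of $M$ and $N$ are within distance $\delta$. Apply this with $\delta=(a+b)/2$, $M_{s}=\Hm_{s}(\id,\varphi_{0})$ and $N_{s}=\Hm_{s+(a-b)/2}(\id,\varphi_{1})$.

Our modules might be infinite-dimensional at spectral values. To avoid this, sample the morphism on a grid of mesh $\eta$ which misses $\Spec(\varphi_{0})$ and $\Spec(\varphi_{1})-a$, and extend by step functions. This changes the estimate by $O(\eta)$, and we let $\eta\to0$.
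\end{proof}

\subsection{The pseudo-metric $\sigma$}\label{sec:sigma}
For $a>0$, an \emph{$a$-equivalence} between $\varphi_{0}$ and $\varphi_{1}$ is a pair $u\in\Hm_{a}(\varphi_{0},\varphi_{1})$, $v\in\Hm_{a}(\varphi_{1},\varphi_{0})$ with $vu=1_{2a}$ and $uv=1_{2a}$. Let $\sigma(\varphi_{0},\varphi_{1})$ be the infimal $a$ for which one exists.

By (a), the composite of an $a$-equivalence and an $a'$-equivalence is an $(a+a')$-equivalence. So $\sigma$ is a pseudo-metric, and it is right-invariant by (c). Lemma \ref{lem:estimate} then gives $D\le\sigma$. The next lemma shows that $\sigma$ descends to $\G$, and completes the first assertion of Theorem \ref{thm:sigma}. Its homotopy is the one used in \cite[\S2.6.2]{Can23}.

\begin{lemma}\label{lem:hofer}
$\sigma\le\dist_{\alpha}$.
\end{lemma}
\begin{proof}
Take a generic $a>\dist_{\alpha}(\varphi_{0},\varphi_{1})$. After reparametrization, there is a path of systems $\varphi_{\tau}$ whose time-one maps have contact Hamiltonians $|h_{\tau}|<a$. Then $\tau\mapsto\varphi_{\kappa(\tau)}^{-1}R_{\tau a}$ is positive whenever $|\kappa'|\le1$. Hence, for $\eta\in[0,1]$, the following are non-negative paths starting at $\id$:
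\[
p^{\eta}_{\tau}=\varphi_{\eta\tau}^{-1}R_{\tau a}\varphi_{0},\qquad q^{\eta}_{\tau}=\varphi_{\eta(1-\tau)}^{-1}R_{\tau a}\varphi_{\eta}.
\]
Set $u=1_{p^{1}}$ and $v=1_{q^{1}}$. The paths $q^{\eta}p^{\eta}$ all end at $\varphi_{0}^{-1}R_{2a}\varphi_{0}$, and $q^{0}_{\tau}p^{0}_{\tau}=\varphi_{0}^{-1}R_{2\tau a}\varphi_{0}$. By \eqref{eq:units}, $vu=1_{2a}$. Reversing $\varphi_{\tau}$ exchanges $p^{1}$ and $q^{1}$, so $uv=1_{2a}$ as well.
\end{proof}

\section{Proofs of the stability theorems}

Throughout this section $\theta=\varphi_{1}\varphi_{0}^{-1}$. By (c), we may identify the morphism spaces of the pair $(\varphi_{0},\varphi_{1})$ with those of $(\id,\theta)$. In particular:
\begin{equation}\label{eq:identify}
\Hm_{s}(\varphi_{0},\varphi_{1})\cong\Hm_{s}(\id,\theta),\qquad\Hm_{s}(\varphi_{1},\varphi_{0})\cong\Hm_{s}(\id,\theta^{-1}).
\end{equation}
Taking $\psi=\varphi_{0}^{-1}$ and $\psi=\varphi_{1}^{-1}$ in the definition of $D$ gives:
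\begin{equation}\label{eq:lower}
D(\varphi_{0},\varphi_{1})\ge d(\B(\id),\B(\theta^{\pm1})).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}
Let $a>c(\theta)$ and $b>c(\theta^{-1})$, so that $a+b>\gamma(\theta)\ge0$. By \eqref{eq:identify}, there are $u\in\Hm_{a}(\varphi_{0},\varphi_{1})$ and $v\in\Hm_{b}(\varphi_{1},\varphi_{0})$ which map to $1\in\SH(W)$. Then $vu$ and $uv$ also map to $1$. Unlike in the closed case, they need not equal $1_{a+b}$, because the maps to $\SH(W)$ have kernels.

\subsubsection{Below the threshold}
Suppose $\gamma(\theta)<T$, and take $a+b<T$. Let $\epsilon>0$ be small. By (d), $vu=[w]_{a+b}$ for some $w\in\Hm_{\epsilon}(\varphi_{0},\varphi_{0})\cong H^{*}(W)$.

Since $W$ is connected, each element of $H^{*}(W)$ is nilpotent or invertible. As $w$ maps to $1\neq0$ in $\SH(W)$, it is invertible. If $w'$ is its inverse, taken in weight $\epsilon$, then $(w'v)u=1_{a+b+\epsilon}$. The same argument for $uv$ gives $w''\in\Hm_{\epsilon}(\varphi_{1},\varphi_{1})$ with $u(vw'')=1_{a+b+\epsilon}$.

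Apply Lemma \ref{lem:estimate} with weights $a$ and $b+\epsilon$. Letting $a\to c(\theta)$, $b\to c(\theta^{-1})$ and $\epsilon\to0$ gives the first inequality in (i). The second follows because $\gamma(\theta)/2+|m|=\nu(\theta)$.

\subsubsection{Optimality}
Suppose $\nu(\theta)<T/2$. Then $\gamma(\theta)<T$, and (i) applies to every pair $(\varphi_{0}\psi,\varphi_{1}\psi)$. Hence $D\le\nu(\theta)$.

Conversely, $\gamma\ge0$ implies $|c(\theta^{\pm1})|\le\nu(\theta)<T/2$. Any matching of finite cost pairs the bar $(c(\theta),\infty)$ of $\B(\theta)$ with a bar of $\B(\id)$ starting in $\Spec(\id)$. The point of $\Spec(\id)$ nearest to $c(\theta)$ is $0$. So $d(\B(\id),\B(\theta))\ge|c(\theta)|$, and likewise for $\theta^{-1}$. Now \eqref{eq:lower} proves (ii).

\subsubsection{Arbitrary oscillation}
Suppose $\beta<\infty$, and choose $a+b\notin\Spec(\id)$. By (c), we may regard $vu-1_{a+b}$ and $uv-1_{a+b}$ as elements of $V_{a+b}(\id)$ which vanish in $\SH(W)$. Each is a sum of basis elements whose bars $(x,y)$ satisfy $x<a+b<y<\infty$. Such bars have $y\le a+b+\beta$. Hence $u$ and $v$ become mutually inverse when both weights are raised by $\beta/2+\epsilon$. Lemma \ref{lem:estimate} gives (iii).\qed

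\subsection{Proof of Theorem \ref{thm:sigma}}\label{sec:proof-sigma}

\subsubsection{Optimality}
Suppose for contradiction that $D<\sigma<T/4$ for the pair $(\varphi_{0},\varphi_{1})$. Choose:
\[
D<\delta<\delta'<\sigma<a<T/4,
\]
and an $a$-equivalence $(u,v)$. By \eqref{eq:identify}, \eqref{eq:lower} and the isometry theorem, there is a $\delta$-interleaving $(F,G)$ between $\Hm_{s}(\varphi_{0},\varphi_{1})$ and $\Hm_{s}(\id,\id)$. It need not respect products.

Since $a+\delta<T$, property (d) gives $F(u)=[w]_{a+\delta}$ for some $w$ of weight $\delta'-\delta$. Then $u'=G(w)$ has weight $\delta'$, and:
\[
[u']_{a+2\delta}=GF(u)=[u]_{a+2\delta}.
\]
In the same way we find $v'$ of weight $\delta'$ with $[v']_{a+2\delta}=[v]_{a+2\delta}$.

The products $v'u$ and $vu$ agree in weight $2a+2\delta<T$, so $v'u=1_{a+\delta'}$ by (d). The products $v'u'$ and $v'u$ agree in weight $a+2\delta+\delta'<T$, so $v'u'=1_{2\delta'}$ by (d). Symmetrically, $u'v'=1_{2\delta'}$. Thus $\sigma\le\delta'$, a contradiction. This proves (i).

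\subsubsection{Lowering the weight across a spectral gap}
\begin{lemma}\label{lem:gap}
Let $0<a'<a$. Suppose $[a',a]$ misses $\Spec(\theta)\cup\Spec(\theta^{-1})$ and $[2a',2a]$ misses $\Spec(\id)$. If there is an $a$-equivalence between $\varphi_{0}$ and $\varphi_{1}$, then there is an $a'$-equivalence.
\end{lemma}
\begin{proof}
By (b), the two elements come from weight $a'$. The products of their preimages become $1_{2a}$ in weight $2a$. By (b) again, these products equal $1_{2a'}$.
\end{proof}
If $0<\sigma<T/2$ and $\pm\sigma\notin\Spec(\theta)$, the lemma applies to some $a'<\sigma<a$. This contradicts the definition of $\sigma$, and proves (ii).

\subsubsection{Propagation along a path}
The argument for (iii) is related to the zig-zag isomorphisms used in \cite{DUZ25}. Write $\theta_{\tau}=\varphi_{\tau}\varphi_{0}^{-1}$. The set of pairs $(\tau,s)$ with $s\in\Spec(\theta_{\tau})$ is closed. So there is $a_{0}\in(0,a)$ such that $[a_{0},a]$ misses $\Spec(\theta_{\tau}^{\pm1})$ for all $\tau$.

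Choose $a_{1}\in(a_{0},a)$ with $2a_{1}\notin\Spec(\id)$. Then choose $\delta>0$ so that $a_{1}-\delta>a_{0}$ and $[2a_{1}-2\delta,2a_{1}]$ misses $\Spec(\id)$. Subdivide the path at times $\tau_{j}$, so that consecutive points are at Hofer distance less than $\delta$.

We claim that $\varphi_{0}$ is $a_{1}$-equivalent to each $\varphi_{\tau_{j}}$. This is clear for $\tau_{j}=0$. Given it for $j$, Lemma \ref{lem:gap} provides an $(a_{1}-\delta)$-equivalence. Compose it with a $\delta$-equivalence from $\varphi_{\tau_{j}}$ to $\varphi_{\tau_{j+1}}$, which exists by Lemma \ref{lem:hofer}. This proves the claim for $j+1$. Hence $\sigma(\varphi_{0},\varphi_{1})\le a_{1}<a$.\qed

\subsection{Examples where the Hofer bound is larger}\label{sec:strict}
These examples are not used in any proof. Let $\ell$ be the cotangent lift of a loop of diffeomorphisms of a closed manifold $Q$. Its time-one map is the identity of $T^{*}Q$. Hence $\Hm_{s}(\id,\ell)$ and $\Hm_{s}(\ell,\id)$ both equal $\Hm_{s}(\id,\id)$, and $\sigma(\id,\ell)=0$.

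If $Q$ is the flat torus $\R^{n}/\Z^{n}$ and $\ell$ is generated by $p_{1}$, then $c(\ell^{k})=|k|$ by \cite{Can24}. So $\dist_{\alpha}(\id,\ell^{k})\ge|k|$.

For the second example take $Q=S^{2}\times SU(2)$ and $\ell_{t}(z,g)=(z,F(t,z)g)$. Here $F:S^{1}\times S^{2}\to SU(2)$ has degree one and $F(0,z)=1$. Over any field, $\SH(T^{*}Q)$ is the homology of the free loop space $\Lambda Q$, and the unit is the class of constant loops \cite{AS06}. The identification $V_{s}(\ell)=V_{s}(\id)$ induces an automorphism of the colimit. Up to sign and inversion it comes from the map $q(t)\mapsto\ell_{t}(q(t))$ of $\Lambda Q$, since this change of variables intertwines the action functionals used in \cite{AS06}.

The group $H_{5}(\Lambda Q;\Z/2)$ is finite. So some power $\ell^{k}$, $k\ge1$, fixes the unit, and $\nu(\ell^{k})=0$.

Now work over $\mathbb{Q}$, and let $\omega$ be the pullback to $Q$ of a normalized volume form on $SU(2)$. The class $\mathrm{ev}_{0}^{*}\omega\wedge\int_{S^{1}}\mathrm{ev}^{*}\omega$ vanishes on constant loops, but takes the values $\pm k$ on their images under $\ell^{\pm k}$. These images therefore do not come from $V_{s}(\id)$ for $s<T$. So the rational spectral invariant of $\ell^{k}$ is at least $T$. That invariant is also bounded by the Hofer norm \cite{DUZ25}, whence $\dist_{\alpha}(\id,\ell^{k})\ge T$.

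\section{Sharpness of the threshold}\label{sec:sharp}

The idea is to make $\alpha$ very large on a region where some contractible loop is positive; such regions are studied in \cite{Ulj26}. An isotopy supported there is small for the order relation, but it can still create many long bars.

\subsection{Counting endpoints}
Let $r$ be the one-homogeneous Hamiltonian generating the Reeb flow. Let $H$ be a one-homogeneous Hamiltonian commuting with $r$, and let $\varphi\in\G$ be its flow up to time one. Then $\varphi^{-1}R_{s}$ is generated by $sr-H$.

Let $s_{*}$ be an isolated point of $\Spec(\varphi)$, and let $M\subset Y=\{r=1\}$ be the set of translated points of length $s_{*}$. We call $M$ \emph{Morse--Bott} if it is a closed manifold with the following property. Whenever $f'(1)=s_{*}$ and $f''(1)>0$, the time-one map $\Phi$ of $f(r)-H$ satisfies $\ker(d\Phi-1)=TM$ along $M$.

The next lemma is a version of a standard fact about Reeb flows; compare \cite{CGG24}.
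\begin{lemma}\label{lem:count}
If $M$ is Morse--Bott, then exactly $\dim H^{*}(M;\Z/2)$ bars of $\B(\varphi)$ have an endpoint at $s_{*}$.
\end{lemma}
\begin{proof}
Choose $s_{0}<s_{*}<s_{1}$ enclosing no other spectral value. Let $G_{0}$ be a non-degenerate Hamiltonian equal to $s_{0}r-H$ outside a compact set. Choose a convex function $F$ which vanishes on $(-\infty,1/2]$, satisfies $F''>0$ on $(1/2,2)$, has slope $s_{1}-s_{0}$ on $[2,\infty)$, and has $F'(1)=s_{*}-s_{0}$. For large $\kappa$ set $G_{1}=G_{0}+\kappa F(r/\kappa)$.

The $1$-periodic orbits of $G_{1}$ are those of $G_{0}$, together with a Morse--Bott copy of $M$ in $\{r=\kappa\}$. The action $\int G_{1}\,dt-\int\lambda$ of the new orbits is $\kappa(F(1)-F'(1))$, where $\lambda$ is the Liouville form. It tends to $-\infty$ with $\kappa$, while the old actions do not change. Perturb $G_{1}$ near the new orbits by a small non-negative function.

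The differential and the monotone continuation map $\mathrm{CF}(G_{0})\to\mathrm{CF}(G_{1})$ do not decrease action. So the old orbits span a subcomplex containing the image of the continuation map. The only action-preserving continuation cylinders are the constant ones, and these are regular. The map is therefore triangular with ones on the diagonal, and is an isomorphism onto this subcomplex.

The quotient computes the local Floer cohomology of the new orbits. For a Morse--Bott family $M$ this is $H^{*}(M;\Z/2)$, by Po\'zniak's theorem \cite{Poz99}. By the long exact sequence, the dimensions of the kernel and cokernel of $V_{s_{0}}(\varphi)\to V_{s_{1}}(\varphi)$ add up to $\dim H^{*}(M;\Z/2)$. They count the bars which end and begin at $s_{*}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\subsubsection{A torus action}
View $W=T^{*}S^{3}$ as the set of $(q,p)\in\mathbb{C}^{2}\times\mathbb{C}^{2}$ with $|q|=1$ and $\langle q,p\rangle=0$, for the real inner product. Recall that $\SH(W)\ne0$. Away from the zero section set:
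\[
E=2\pi|p|,\qquad\mu=2\pi\langle p,iq\rangle,\qquad x=\mu/E\in[-1,1].
\]
The flow of $E$ is the geodesic flow, and the flow of $\mu$ is multiplication by $e^{2\pi it}$. They commute and are $1$-periodic. The second is a loop in the simply connected group of unit quaternions, so it is trivial in $\G$. The level sets of $x$ in $Y$ are copies of $S^{3}\times S^{1}$ for $|x|<1$, and of $S^{3}$ for $x=\pm1$.

Let $(a,b)$ denote the time-$a$ flow of $E$ composed with the time-$b$ flow of $\mu$. Its fixed points are constrained as follows.
\begin{itemize}
\item It fixes a point with $x=\pm1$ if and only if $a\pm b\in\Z$, since $X_{\mu}=\pm X_{E}$ there.
\item It fixes a point with $|x|<1$ only if $a,b\in\frac12\Z$. Indeed, $e^{2\pi ib}$ must preserve the real plane spanned by $q$ and $p$, which is not a complex line. So $e^{2\pi ib}=\pm1$, and then $a\in\frac12\Z$.
\end{itemize}
The time-one map of $Eg(x)$ acts on each level of $x$ as $(g-xg',g')$.

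\subsubsection{The contact form and the isotopy}
Fix a large integer $L$, and put $N=2L+1$. Choose a smooth $h:[-1,1]\to[0,L]$ supported in $(1/4,3/4)$, with exactly $N$ critical points in $\{h>0\}$, all non-degenerate maxima of value $L$. Then choose an irrational $\epsilon>0$ with:
\[
\epsilon(4L+\max|h'|)<1/2.
\]
Let $\rho$ be a smooth convex function equal to $\epsilon+\max\{-x,0\}$ for $|x|\ge\epsilon$. Convexity gives:
\[
\rho\ge\epsilon+\max\{-x,0\},\qquad\epsilon\le\rho-x\rho'\le2\epsilon.
\]
Let $\alpha$ be the contact form whose Reeb flow is generated by $r=E\rho(x)$. Let $\varphi$ be generated by $H=\epsilon Eh(x)$.

\subsubsection{The spectrum}
Let $0<s\le2L$. The time-one map of $sr-H$ has the following fixed points.
\begin{itemize}
\item At $x=-1$, every point is fixed if $s(1+\epsilon)\in\Z$, and none otherwise.
\item At $x=1$ there are none, since $0<s\epsilon<1/2$.
\item For $|x|<1$ outside $[1/4,3/4]$ there are none, since $a=s(\rho-x\rho')$ lies in $(0,1/2)$.
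\item On $[1/4,3/4]$ we have $(a,b)=\epsilon(s-h+xh',-h')$, and both entries are less than $1/2$ in absolute value. Fixed points thus occur exactly when $h'=0$ and $h=s$. This means that $s=L$ and $x$ is one of the $N$ maxima.
\end{itemize}
The same analysis with $h=0$ shows that $T=1/(1+\epsilon)$. Within $(0,2L)$, the spectrum of $\id$ consists of the multiples of $T$, and there are at most $2L$ of these. The spectrum of $\varphi$ has the one further value $L$, which is not a multiple of $T$ because $\epsilon$ is irrational.

All these families are Morse--Bott. Near $x=-1$ we have $H=0$, and $R_{s_{*}}$ is an element of the torus, hence an isometry of an invariant metric. Here $d\Phi(\xi)=dR_{s_{*}}(\xi)+f''(1)\,dr(\xi)X_{r}$. The vector $X_{r}$ is fixed by $dR_{s_{*}}$, so it is orthogonal to the image of $dR_{s_{*}}-1$. Thus $d\Phi(\xi)=\xi$ forces $dr(\xi)=0$ and $dR_{s_{*}}(\xi)=\xi$. The fixed set of an isometry is clean, so $\xi\in TM$.

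For $s_{*}=L$, write $P=f(r)-rh(x)$ as a function of $(E,\mu)$. Its critical points along $M$ are non-degenerate, since its Hessian in the coordinates $(r,x)$ is $\mathrm{diag}(f''(1),-h'')$. We have:
\[
d\Phi(\xi)=\xi+d(\partial_{E}P)(\xi)X_{E}+d(\partial_{\mu}P)(\xi)X_{\mu}.
\]
As $X_{E}$ and $X_{\mu}$ are independent, $\ker(d\Phi-1)=\ker dE\cap\ker d\mu=TM$.

By Lemma \ref{lem:count}, each multiple of $T$ in $(0,2L)$ is an endpoint of two bars, in either barcode. The value $L$ is an endpoint of $4N$ bars of $\B(\varphi)$. We conclude:
\begin{enumerate}
\item[(A)] At most $4L$ bars of $\B(\id)$ have an endpoint in $(0,2L)$.
\item[(B)] At least $4N-4L>4L$ bars of $\B(\varphi)$ have one endpoint at $L$ and the other outside $(0,2L)$. Each has length at least $L$.
\end{enumerate}

\subsubsection{The order estimate}
Since $H\ge0$, we have $\id\le\varphi$. Since the loop generated by $\mu$ is trivial in $\G$ and commutes with the flow of $H$, the element $\varphi$ is also generated by $H-\mu$.

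We claim that $H-\mu\le Tr$. On $[1/4,3/4]$ this holds because $\epsilon h<1/8<x$. Elsewhere $H=0$, and:
\[
-x\le\frac{\epsilon+\max\{-x,0\}}{1+\epsilon}\le T\rho(x).
\]
Hence $\id\le\varphi\le R_{T}$. The element $\theta=R_{-T/2}\varphi$ therefore satisfies $R_{-T/2}\le\theta\le R_{T/2}$, and $\B(\theta)=\B(\varphi)-T/2$.

\subsubsection{The barcode distance}
For $\psi\in\G$, let $e(\psi)$ be the infimal $s$ such that $V_{s}(\psi)\to\SH(W)$ is non-zero. It is the infimum of the left endpoints of the bars extending to $+\infty$.

The map $H^{*}(W,Y)\to H^{*}(W)$ is zero, because $\chi(S^{3})=0$. By (F5), $e(\id)=0$. Since $\id\le\varphi$, the map $V_{s}(\varphi)\to\SH(W)$ factors through $V_{s}(\id)$, so $e(\varphi)\ge0$. Also $e(\varphi)\le c(\varphi)\le T<1$.

Suppose $\B(\id)+m$ and $\B(\varphi)$ have a matching of cost $\delta<(L-1)/2$. Comparing the bars which extend to $+\infty$ gives $|m-e(\varphi)|\le\delta$, so $|m|\le\delta+1$. The bars in (B) are longer than $2\delta$, so they are matched with distinct bars of $\B(\id)$. Each of those has an endpoint within $\delta+|m|<L$ of $L$. This contradicts (A).

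Therefore $d(\B(\id)+m,\B(\theta))\ge(L-1)/2$ for all $m$. As $T<1$, taking $L\ge2K+1$ proves Theorem \ref{thm:sharp}.\qed

\end{document}
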